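\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\eq}[1]{eq.~(\ref{eq:#1})}

\title{\Large\bfseries Exact tests of new physics in neutrino oscillations in matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Flavor changing interactions with matter make the $\nu_e$ appearance probabilities tend to a constant at high energy. We show that this plateau can be obtained without reaching the energies where it dominates. For any density profile and any couplings, the plateau and its first correction obey sum rules over neutrino and antineutrino probabilities at a few finite energies, with sharp and exponentially small remainders. For constant density we then classify the exact parameter degeneracies. Under two mild conditions, the $\nu_e\to\nu_\mu$ and $\nu_e\to\nu_\tau$ spectra at one baseline fix all fourteen parameters of the Hamiltonian, up to the generalized mass ordering degeneracy and a reflection that exists only in codimension two. A single appearance spectrum fixes them up to a fourfold ambiguity, both generically and in the standard case.
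\end{abstract}

\section{Introduction}

Neutrino propagation in matter is governed by two Hermitian matrices, the squared mass matrix and the forward scattering potential. The Standard Model (SM) predicts the second one. New interactions would modify it~\cite{Wolfenstein}, and oscillation data still leave room for this~\cite{Global}. Since the two matrices enter with different powers of the energy, the spectrum is the natural tool to separate them.

Campanelli and Romanino~\cite{CR} found a simple way of doing so. For constant density, vanishing $\Delta m^2_{21}$ and small couplings, they obtained at high energy
\begin{equation}\label{eq:CR}
P(\nu_e\to\nu_\tau)\simeq 4\Big|\epsilon_{\tau e}+\frac{E_{\rm res}}{E}\,c_{23}s_{13}\Big|^2\sin^2\frac{LV}{2}\;,
\end{equation}
where $V$ is the standard potential, $E_{\rm res}=\Delta m^2_{31}/2V\simeq10\GeV$ and $s_{13}=\sin\theta_{13}e^{i\delta}$. The new coupling replaces the standard $1/E^2$ fall by a plateau. They showed numerically, for one coupling, that the resulting spectrum can resolve the confusion between $\epsilon_{\tau e}$ and $\theta_{13}$ found in~\cite{HSV}. However, $\sin\theta_{13}$ has since been measured to be about $0.15$~\cite{NuFit}. The plateau therefore dominates only above $1\GeV/|\epsilon_{\tau e}|$.

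Later work has provided high energy expansions with several couplings~\cite{HE}, exact constant density formulae~\cite{Exact} and a systematic perturbation theory~\cite{KMU}. Many approximate degeneracies have been found~\cite{KMU,Gago,LMW,CSV}. One exact degeneracy is known for all parameter values, the generalized mass ordering degeneracy $H\to-H^*$~\cite{GMO}. It was observed in~\cite{KMU} that rates alone do not fix all parameters at second order and that the spectrum should be the key, and~\cite{LMW} counts equations and unknowns for one or two couplings. We know of no proof that the spectrum suffices, and of no complete list of the exact degeneracies.

Here we address both issues, with all couplings present and without any expansion. Result~1 gives the plateau from data at finite energy, for any density profile. It provides two null tests of the SM that need no mixing angle, CP phase or matter density. Results~2 and~3 give the exact degeneracies at constant density for two channels and for one. Exact uniqueness does not imply that a given experiment has the precision to exploit it, and we make no sensitivity forecast.

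Several ingredients are borrowed. Analyticity in $1/E$ has been used in neutrino tomography~\cite{ATV}, and a model independent test built on the dependence on $L$ was proposed in~\cite{SS}. The rephasing invariants we use are familiar from the study of matter effects~\cite{Inv}. The mathematical tools are a Bernstein type inequality~\cite{DS} and determinantal representations of cubic curves~\cite{Vinnikov}.

\section{Theoretical background}

As a function of $1/E$, neutrino and antineutrino data lie on opposite sides of the point $E=\infty$. Moreover, the probability cannot oscillate in $1/E$ faster than it does in vacuum. The plateau can therefore be found by interpolation.

To make this precise, set $x=1/2E$ and write the Hamiltonian at the point $t\in[0,L]$ of the trajectory as
\begin{equation}\label{eq:H}
H=xA+B\;,\qquad A=U\,\mathrm{diag}(m_j^2)\,U^\dagger\;,\qquad B=V(t)\,b\;,\qquad b=\mathrm{diag}(1,0,0)+\epsilon\;.
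\end{equation}
Here $V=\sqrt2G_FN_e$, and $\epsilon$ is Hermitian and independent of the energy. It may depend on $t$. Let $S(x)$ be the evolution matrix and $P_{\alpha\beta}(x)=|S_{\beta\alpha}(x)|^2$. The antineutrino Hamiltonian is $xA^*-B^*=-H(-x)^*$, and its evolution matrix is $S(-x)^*$. As is well known, the antineutrino probability at energy $E$ is then $P_{\alpha\beta}(-1/2E)$.

Let $\Delta$ be the largest squared mass difference, or any upper bound on it. Up to an overall phase in $S$, we can take the eigenvalues of $A$ in $[-\Delta/2,\Delta/2]$. The matrix $S(x)$ is entire in $x$, and for complex $x$ a solution $\nu(t)$ satisfies
\[
\frac{d}{dt}\|\nu\|^2=2\,\mathrm{Im}\,x\;\nu^\dagger A\nu\le\Delta\,|\mathrm{Im}\,x|\,\|\nu\|^2\;.
\]
Hence $P_{\alpha\beta}(x)=S_{\beta\alpha}(x)\,S_{\beta\alpha}(x^*)^*$ is entire, is bounded by $e^{\Delta L|\mathrm{Im}\,x|}$, and lies in $[0,1]$ on the real axis. The exponent does not involve the matter term. In what follows $P$ stands for any $P_{\alpha\beta}$ or for $P_{e\mu}+P_{e\tau}$, which has the same properties.

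Choose an energy $E_0$, put $x_0=1/2E_0$, and combine the neutrino and antineutrino probabilities at the energies $E_0,E_0/2,\dots,E_0/n$ with the central difference weights:
\begin{equation}\label{eq:sums}
\begin{aligned}
\Sigma_n^+&=\sum_{k=1}^n w_k\,\big[P(kx_0)+P(-kx_0)\big]\;,\\
\Sigma_n^-&=\sum_{k=1}^n\frac{w_k}{k}\,\big[P(kx_0)-P(-kx_0)\big]\;,
\end{aligned}
\qquad w_k=(-1)^{k-1}\frac{\binom{2n}{n-k}}{\binom{2n}{n}}\;.
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Let $h=\Delta L/2E_0\le\pi$. For any density profile and any couplings,}
\begin{equation}\label{eq:rules}
\big|\Sigma_n^+-P(0)\big|\le r_n(h)\equiv\frac{\big(2\sin\frac h2\big)^{2n}}{2\binom{2n}{n}}\;,\qquad
\Big|\Sigma_n^--x_0\frac{dP}{dx}(0)\Big|\le\int_0^h r_n(u)\,du\;.
\end{equation}
\emph{Both bounds are attained.}\medskip

We use the following theorem~\cite{DS}: if $f$ is entire of exponential type at most 1, and is real with $|f|\le M$ on the real axis, then $f'^2+f^2\le M^2$ there. It implies that $\arcsin(f/M)$ has slope at most 1. The difference $\delta_hf(y)=f(y+h/2)-f(y-h/2)$ is then bounded by $2M\sin(h/2)$ for $h\le\pi$. Since $\delta_hf$ is again real and of type at most 1, we can iterate and get $|\delta_h^{2n}f|\le M(2\sin\frac h2)^{2n}$. The binomial expansion gives
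\begin{equation}\label{eq:diff}
(-1)^n\binom{2n}{n}^{-1}\delta_h^{2n}f(0)=f(0)-\sum_{k=1}^nw_k\big[f(kh)+f(-kh)\big]\;.
\end{equation}
Take $f(y)=P(y/\Delta L)-1/2$ and $M=1/2$. Constants drop out of \eq{diff}, and the first bound follows. The derivative $f'$ is also of type at most 1 and bounded by $1/2$. Applying \eq{diff} to $f'$ with step $u$, and integrating over $0<u<h$, gives the second bound. Finally, a two flavor system with $A=\Delta\sigma_1/2$ and $B=\varphi\sigma_1/2L$ has $P=\sin^2[(y+\varphi)/2]$. It saturates the first bound for $\varphi=0$ and the second for $\varphi=\pi/2$.

Since $\binom{2n}{n}\ge4^n/(2\sqrt n)$, we have $r_n(h)\le\sqrt n\,\sin^{2n}(h/2)$. Both sums therefore converge exponentially as soon as $h<\pi$, that is, as soon as $E_0$ lies above the first vacuum oscillation maximum. This condition involves neither $\theta_{13}$ nor $\epsilon$. The sums are also stable: an error $\eta$ on each probability changes them by at most $2\eta\sum_k|w_k|\le(2\sqrt n-1)\eta$.

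In the SM $B$ is diagonal, and so is $S(0)$. Every appearance probability then has a double zero at $x=0$, and
\begin{equation}\label{eq:null}
|\Sigma_n^+|\le r_n(h)\;,\qquad|\Sigma_n^-|\le\int_0^hr_n(u)\,du\;.
\end{equation}
The second relation is a combination of CP asymmetries in which the intrinsic and the matter induced asymmetries both cancel. Flavor diagonal couplings also respect \eq{null}, so a violation signals flavor change in the potential, within the framework of \eq{H}.

Let us see what the two sums measure. If $\epsilon$ is constant along the path, $S(0)=e^{-i\Phi b}$ exactly, with $\Phi=\int_0^LV\,dt$. Let $b_j$ be the eigenvalues of $b$ and $\omega_j$ the $\nu_e$ fractions of its eigenvectors. Then
\[
P_{e\mu}(0)+P_{e\tau}(0)=4\sum_{j<k}\omega_j\omega_k\sin^2\frac{\Phi(b_j-b_k)}2\;,\qquad
\sum_{j<k}\omega_j\omega_k(b_j-b_k)^2=|\epsilon_{\mu e}|^2+|\epsilon_{\tau e}|^2\;,
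\]
where the second sum is the variance $(b^2)_{ee}-b_{ee}^2$. Suppose that all $|b_j-b_k|\le s$, with $s\Phi<2\pi$. As $\sin u/u$ decreases on $[0,\pi]$,
\begin{equation}\label{eq:plateau}
\frac4{s^2}\sin^2\frac{s\Phi}2\;\le\;\frac{P_{e\mu}(0)+P_{e\tau}(0)}{|\epsilon_{\mu e}|^2+|\epsilon_{\tau e}|^2}\;\le\;\Phi^2\;.
\end{equation}
For $s\to1$ the lower bound is the plateau of \eq{CR}. In the stated range, no choice of the other couplings or of the profile can cancel it. Together with \eq{rules}, it limits $|\epsilon_{\mu e}|^2+|\epsilon_{\tau e}|^2$ without a fit.

The sum $\Sigma_n^-$ is instead linear in the couplings. For constant $V$ and $\beta=\mu,\tau$, first order perturbation theory in $xA+V\epsilon$ gives $S_{\beta e}=(xA_{\beta e}+V\epsilon_{\beta e})(e^{-iLV}-1)/V$, so that
\begin{equation}\label{eq:slope}
\frac{dP_{e\beta}}{dx}(0)=\frac8V\sin^2\frac{LV}2\;\mathrm{Re}\big(\epsilon_{\beta e}^*A_{\beta e}\big)+O(\epsilon^2)\;.
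\end{equation}

\section{Oscillation probabilities}

We now ask how much of the Hamiltonian is fixed by the whole spectrum. From here on $B$ is constant along the path. We compare $H=xA+B$ with an arbitrary $H'=xA'+B'$ at the same baseline. By analyticity, two spectra that agree on an energy interval agree for all $x$.

Call two Hamiltonians \emph{equivalent} if they differ by a constant rephasing of the flavor states and by a multiple $c_0+c_1x$ of the identity. This leaves fourteen parameters, six in $A$ and eight in $B$. The \emph{mirror} $H\to-H^*$ is the degeneracy of~\cite{GMO} and preserves all probabilities. For a channel $\alpha\to\beta$ we also have the \emph{exchange}, which transposes $H$ and swaps the labels $\alpha$ and $\beta$. It preserves $S_{\beta\alpha}$.

With $\gamma$ the third flavor, define
\begin{equation}\label{eq:pN}
p(\lambda,x)=\det(\lambda-H)\;,\qquad N(\lambda,x)=\adj(\lambda-H)_{\beta\alpha}=H_{\beta\alpha}(\lambda-H_{\gamma\gamma})+H_{\beta\gamma}H_{\gamma\alpha}\;.
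\end{equation}
We make two assumptions on $H$, and none on $H'$:
\begin{itemize}
\item[(a)] $p$ is irreducible, i.e.\ no eigenvalue of $H$ is exactly of the form $c_0+c_1x$;
\item[(b)] the off-diagonal entries of $A$ do not vanish.
\end{itemize}
These are open conditions and hold for almost all $H$ (see the Appendix). They also hold in the SM. There $p=\det(\lambda-xA)-V\det(\lambda-xA_\perp)$, where $A_\perp$ is the $\mu\tau$ block of $A$. A sum of two coprime forms of consecutive degrees is irreducible, and these two are coprime because
\[
\det(m_j^2-A_\perp)=|U_{ej}|^2\prod_{k\ne j}(m_j^2-m_k^2)\ne0\;.
\]
As for (b), the data~\cite{NuFit} give $|A_{\mu\tau}|\simeq0.5\,\Delta$ and $|A_{\mu e}|,|A_{\tau e}|\simeq0.1\,\Delta$.

The first step is to extract the polynomials in \eq{pN} from the spectrum. We claim that if $P'_{\alpha\beta}=P_{\alpha\beta}$, then, with $H$ and $H'$ made traceless and possibly after taking the mirror of $H'$,
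\begin{equation}\label{eq:lemma}
p'=p\;,\qquad N'=e^{i\chi(x)}N
\end{equation}
for some real $\chi$. To see this, let $\lambda_j(x)$ be the eigenvalues of $H$ and $\Pi_j(x)$ the projectors on its eigenvectors. We work on an interval where these, and the primed ones, are analytic. With $W_j=(\Pi_j)_{\beta\alpha}=N(\lambda_j,x)/\partial_\lambda p(\lambda_j,x)$,
\begin{equation}\label{eq:P}
P_{\alpha\beta}=\sum_{j,k}W_jW_k^*\,e^{-i(\lambda_j-\lambda_k)L}\;.
\end{equation}
The $\lambda_j$, $W_j$ and $W_j^*$ are algebraic functions of $x$. No $W_j$ vanishes identically, since $N\neq0$ has lower degree in $\lambda$ than the irreducible $p$. We need two facts.

(i) If $\lambda_j+c$, with $c$ constant, is an eigenvalue of the traceless $H'$, then $c=0$ and $p'=p$. Indeed $p'(\lambda+c,x)$ shares a root with the irreducible $p$, so the two are equal, and the $\lambda^2$ terms give $c=0$.

(ii) Exponentials $e^{\phi_i}$ of algebraic functions with non-constant differences are linearly independent over the algebraic functions. Otherwise take a shortest relation $\sum_ic_ie^{\phi_i}=0$, normalized to $c_1=1$ and $\phi_1=0$. Its derivative is shorter, hence trivial, so $c_2e^{\phi_2}$ is constant and $e^{\phi_2}$ is algebraic. This is impossible, because $\phi_2$ has a pole on its compact Riemann surface.

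Any two of the seven functions $0$ and $\lambda_j-\lambda_k$ ($j\ne k$) differ by a nonzero multiple of some $\lambda_j$ or of some $\lambda_j-\lambda_k$. The former is non-constant by (a), and the latter by (i) with $H'=H$. Thus \eq{P} contains seven independent exponentials. The primed expression contains at most seven, so by (ii) the two sets of exponents agree up to constants. The differences $\lambda_1-\lambda_2$, $\lambda_2-\lambda_3$, $\lambda_3-\lambda_1$ sum to zero, and the only other choice of their signs with a constant sum is to reverse all three. After relabeling, and taking the mirror if needed, we therefore have $\lambda_j'=\lambda_j+c_j$. By (i), $\lambda'_j=\lambda_j$ and $p'=p$. Then (ii) gives $W_j'W_k'^*=W_jW_k^*$ for $j\ne k$, which forces the three ratios $W'_j/W_j$ to be one and the same phase. Since $N=\sum_jW_j\prod_{k\ne j}(\lambda-\lambda_k)$, \eq{lemma} follows.

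The $x$ dependence of $\chi$ allows one more degeneracy. Suppose that for some flavor $\gamma$
\begin{equation}\label{eq:refl}
\frac{B_{\alpha\gamma}}{A_{\alpha\gamma}}=\frac{B_{\beta\gamma}}{A_{\beta\gamma}}=\zeta\;,\qquad\mathrm{Im}\,\zeta\ne0\;,
\end{equation}
where $\alpha,\beta$ are the other two flavors. Rephasing $\nu_\gamma$ by $(x+\zeta^*)/(x+\zeta)$ then gives another Hamiltonian linear in $x$, with $\zeta$ replaced by $\zeta^*$. We call this a \emph{reflection}. It preserves all nine probabilities at all energies and baselines, and \eq{refl} has real codimension two. There are no other degeneracies.

\medskip\noindent\textbf{Result 2.} \emph{Let $H$ satisfy (a) and (b). Then $H'$ gives the same $P_{e\mu}$ and $P_{e\tau}$ on an energy interval if and only if $H'$ or its mirror is equivalent to $H$ or to a reflection of $H$.}\medskip

Only the necessity remains to be shown. By (a), $p$ is not odd in $\lambda$, so the choice of mirror in \eq{lemma} is the same for the two channels. The products $(\Pi_j)_{\beta e}(\Pi_k)^*_{\beta e}$ are then common to $H$ and $H'$ for $\beta=\mu,\tau$. From $\Pi_k\Pi_j=0$ for $j\neq k$, and from the unit rank of $\Pi_j$, we have
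\[
(\Pi_j)_{ee}(\Pi_k)_{ee}=-\sum_{\beta=\mu,\tau}(\Pi_j)_{\beta e}(\Pi_k)_{\beta e}^*\;,\qquad
(\Pi_j)_{\beta\beta}=\frac{|(\Pi_j)_{\beta e}|^2}{(\Pi_j)_{ee}}\;.
\]
The first relation fixes the three positive numbers $(\Pi_j)_{ee}$, and the second the other diagonal entries. Hence $H=\sum_j\lambda_j\Pi_j$ and $H'$ have the same diagonal. The coefficients of $\lambda$ in $N$ fix $|H_{\mu e}|$ and $|H_{\tau e}|$. The zero of $N$ in the $e\to\mu$ channel is at $\lambda=H_{\tau\tau}-T/|H_{\mu e}|^2$, with $T=H_{e\mu}H_{\mu\tau}H_{\tau e}$. This fixes $T$, and then $|H_{\mu\tau}|$.

Now write the three factors of $T$ as $A_k(x+\zeta_k)$, $k=1,2,3$. Equality of their moduli gives $|A'_k|=|A_k|$ and $\zeta'_k=\zeta_k$ or $\zeta_k^*$. Equality of $T$ gives $A'_1A'_2A'_3=A_1A_2A_3$, so $A'=A$ after a constant rephasing. It also shows that the $\zeta'_k$ are a permutation of the $\zeta_k$. The $\zeta_k$ that change are therefore non-real and come in conjugate pairs. Either none changes, or exactly two do and $\zeta_l=\zeta_k^*$. The latter case is \eq{refl}, with $\gamma$ the flavor shared by the two factors. This proves Result~2.

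In the model of~\cite{CR} only $\epsilon_{\tau e}$ is present, so no reflection is possible. Whenever (a) holds, its two spectra fix $\epsilon_{\tau e}$, its phase and all the standard parameters up to the mirror, even if the fit allows every other coupling to vary.

The $\tau$ channel was considered essential in~\cite{CR} to avoid confusion. For exact spectra it can be dispensed with.

\medskip\noindent\textbf{Result 3.} \emph{Suppose that $H'$ gives the same $P_{\alpha\beta}$ as $H$ on an energy interval, for one pair $\alpha\ne\beta$. Then $H'$ is equivalent to $H$, to its mirror, to its exchange or to the mirror of its exchange, in each of the following cases:}
\begin{itemize}
\item[(1)] \emph{$H$ is a SM Hamiltonian satisfying (a) and (b), the channel involves $\nu_e$, and $|A_{\mu\tau}|\ge|A_{\mu e}|,|A_{\tau e}|$;}
\item[(2)] \emph{$H$ has general couplings and lies outside a set of measure zero.}
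\end{itemize}

The inequality in (1) is satisfied by the data with a wide margin. The mirror of the SM has $\epsilon_{ee}=-2$, while the exchange would require $|U_{e3}|^2\simeq0.5$ and is excluded by reactor data. Thus no other set of couplings, however large, reproduces exactly the standard $\nu_e\to\nu_\mu$ or $\nu_\mu\to\nu_e$ spectrum.

Case (2) is proved in the Appendix. For case (1) we can take $\alpha=e$, since transposing $H$ reverses the channel. We use \eq{lemma} with the trace restored, so that $B=\mathrm{diag}(V,0,0)$. From $|H'_{\beta e}|=|xA_{\beta e}|$ we see that $B'_{\beta e}=0$ and that $\chi$ is constant, so $N'=N$ after a rephasing. From $p'=p$ at $x=0$ we get $B'=Vvv^\dagger$, with $v$ a unit vector. Then $v_\beta v_e^*=0$, and using the exchange we can assume $v_\beta=0$.

Diagonalizing $A_\perp$, whose eigenvalues $a_1,a_2$ are distinct by (b), brings $H$ to the form
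\begin{equation}\label{eq:normal}
\begin{pmatrix}V+xA_{ee}&xg_1&xg_2\\xg_1&xa_1&0\\xg_2&0&xa_2\end{pmatrix}\;,\qquad g_1,g_2>0\;,
\end{equation}
where $g_i\ne0$ by (a). All the entries are fixed by $p$. Its quadratic part gives $a_1,a_2$, and its cubic part gives $A_{ee}$ through the trace and $g_i$ through $\det(a_i-A)=-g_i^2(a_i-a_k)$, $k\neq i$. So $H'$ takes the same form in a basis whose first vector is $v$. In these bases the initial and final flavor states are $(1,0,0)$ and $(0,c_1,c_2)$ for $H$, and $(\eta_0,\eta_1,\eta_2)$ and $(0,c'_1,c'_2)$ for $H'$. We have
\[
N=x\big[c_1^*g_1(\lambda-xa_2)+c_2^*g_2(\lambda-xa_1)\big]\;,
\]
which is homogeneous of degree two. The part of $N'$ of degree one is
\[
-V\big[c_1'^*\eta_1(\lambda-xa_2)+c_2'^*\eta_2(\lambda-xa_1)\big]\;,
\]
so $c_1'\eta_1=c'_2\eta_2=0$. If $\eta_1=\eta_2=0$, then $N'=N$ gives $c'_i=\eta_0c_i$, and $H'$ is equivalent to $H$. Otherwise let, say, $\eta_2\ne0$. Then $c'_2=0$, $|c'_1|=1$, $\eta_1=0$ and
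\[
N'=c_1'^*\,xg_1\big[\eta_0(\lambda-xa_2)+\eta_2\,xg_2\big]\;.
\]
Comparing the coefficients of $\lambda$ in $N$ and $N'$ gives $g_1|\eta_0|=|A_{\beta e}|$. Comparing the values at $\lambda=xa_2$ gives $g_1|\eta_2|=|c_2(a_1-a_2)|$, which is at least $|c_1c_2(a_1-a_2)|=|A_{\mu\tau}|$. Hence $g_1^2\ge|A_{\beta e}|^2+|A_{\mu\tau}|^2$. But $g_1^2<g_1^2+g_2^2=|A_{\beta e}|^2+|A_{\gamma e}|^2$, and so $|A_{\mu\tau}|<|A_{\gamma e}|$, against the assumption.

New physics in production and detection can also be treated. The proof of $p'=p$ used only that $N$ is nonzero and of degree less than three in $\lambda$. It therefore holds for arbitrary energy independent initial and final states, provided the probability is not identically zero. Standard propagation between such states can then imitate a matter effect exactly only if $b$ has a degenerate eigenvalue. With $\epsilon_{\tau e}$ alone, the eigenvalues $0$ and $(1\pm\sqrt{1+4|\epsilon_{\tau e}|^2})/2$ are distinct. The confusion between source and matter effects found at leading order in~\cite{HSV} is thus not exact either.

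\section{Observable effects at a Neutrino Factory}

Let us take the setting of~\cite{CR}: $L=3000\,$km, $LV\simeq1.9$ and $50\GeV$ muons, with $\Delta=2.5\cdot10^{-3}\,\mathrm{eV}^2$. For $E_0=40\GeV$ we have $h\simeq0.475$. With $n=4$, the probabilities are needed at $40$, $20$, $13.3$ and $10\GeV$, and the weights are $w_k=(56,-28,8,-1)/70$. Eq.~(\ref{eq:null}) becomes
\begin{equation}
|\Sigma_4^+|\lesssim1.7\cdot10^{-5}\;,\qquad|\Sigma_4^-|\lesssim10^{-6}\;.
\end{equation}
In the $\nu_e\to\nu_\tau$ channel, a small coupling contributes about $2.7\,|\epsilon_{\tau e}|^2$ to $\Sigma_4^+$ and, by \eq{slope}, about $0.13\,|\epsilon_{\tau e}|\cos\phi$ to $\Sigma^-_4$. Here $\phi$ is the phase of $\epsilon_{\tau e}/A_{\tau e}$. These contributions exceed the remainders for $|\epsilon_{\tau e}|\gtrsim3\cdot10^{-3}$ and $|\epsilon_{\tau e}\cos\phi|\gtrsim10^{-5}$ respectively, and the thresholds fall exponentially with $n$. By comparison, the plateau dominates \eq{CR} at $40\GeV$ only for $|\epsilon_{\tau e}|\gtrsim0.03$.

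These numbers are truncation errors, not sensitivities. The actual reach would be set by the errors on the measured probabilities, and each sum needs its channel to be isolated. Energy bins of finite width are allowed, since \eq{rules} can be averaged over $E_0$.

Results~2 and~3 do not require a continuum of measurements. A theorem of Sontag~\cite{Sontag} applies to any response that is jointly analytic in $r$ real parameters and in a control variable ranging over an interval. For almost every choice of $2r+1$ values of the control, two parameter points that agree at those values agree on the whole interval. Traceless $A$ and $B$ have $r=16$, so 33 generic energies per channel suffice.

In principle Result~2 also applies to the coarse detector of~\cite{CR}, which only sees wrong sign muons, provided the stored muon energy $E_\mu$ can be varied. For unpolarized ultrarelativistic muons the forward $\nu_e$ flux is proportional to $E^2(E_\mu-E)/E_\mu^2$. The total wrong sign rate per decay is then
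\[
R(E_\mu)=\frac{\kappa}{E_\mu^2}\int_0^{E_\mu}E^2(E_\mu-E)\,F(E)\,dE\;,\qquad F=\sigma_\mu P_{e\mu}+\sigma_\tau P_{e\tau}\;.
\]
Here $\kappa$ is a known constant, and the cross sections, assumed known, include the efficiencies and the $\tau\to\mu$ branching ratio. Differentiating twice gives $\kappa E_\mu^2F(E_\mu)=d^2(E_\mu^2R)/dE_\mu^2$. An interval below the $\tau$ threshold determines $P_{e\mu}$, hence $P_{e\mu}$ everywhere, and an interval above it then determines $P_{e\tau}$. Neither $\tau$ identification nor energy reconstruction is logically necessary. This inversion, unlike the sum rules, is ill conditioned.

There is also an intrinsic limit to the precision. Let $K$ be a small real diagonal matrix and $H$ a SM Hamiltonian at constant density. Since $K$ commutes with $B$,
\begin{equation}
e^{iK/x}He^{-iK/x}=H+i[K,A]+O(K^2)\;.
\end{equation}
The left side has the same probabilities as $H$. The two parameter family of couplings $V\epsilon=i[K,A]$ is therefore invisible at first order, in every channel and at every energy. Unless $K$ is a multiple of the identity, this family has $\epsilon_{\mu e}\ne0$ or $\epsilon_{\tau e}\ne0$. By \eq{plateau} it then appears in $\Sigma_n^+$ at second order. Along these two directions no other combination of probabilities at that density responds at a lower order than the plateau does.

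\section{Conclusions}

The high energy signature of a flavor changing neutrino interaction can be read off at finite energy. Two sum rules give the plateau and its slope for any density profile, with sharp remainders, and both vanish in the SM up to those remainders. At constant density, under conditions (a) and (b), the two $\nu_e$ appearance spectra fix the entire Hamiltonian up to the mirror and, in codimension two, a reflection. One spectrum fixes it up to the mirror and the exchange, both in the SM and for almost all couplings. In these cases any other degeneracy is approximate, although it may well be severe at realistic precision. We have not classified the degeneracies for varying density, for reducible $p$, or on the exceptional set of the single channel problem. The sensitivity of the sum rules in a real detector also remains to be studied.

\section*{Appendix}

Here we prove case (2) of Result~3, using the correspondence between Hermitian matrices of linear forms and divisors on a plane curve~\cite{Vinnikov}.

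Let $M=\lambda-xA-zB$, and let $C$ be the cubic $\det M=0$ in the complex projective plane. The discriminant of $C$ is a polynomial in the entries of $A$ and $B$. It is not identically zero on complex matrices, because
\[
\det\begin{pmatrix}\lambda&x&z\\z&\lambda&x\\x&-2z&\lambda\end{pmatrix}=\lambda^3+x^3-2z^3
\]
is smooth. Hence it is not identically zero on Hermitian ones either. So for almost all $H$ the curve $C$ is smooth, and in particular (a) holds. We assume this, together with (b). We also assume that $H_{\beta\alpha}$ has no zero in common with $H_{\beta\gamma}H_{\gamma\alpha}$, and that \eq{refl} does not hold for any flavor. Only a set of measure zero has been removed.

By \eq{lemma}, $p'=p$ and $H_{\beta\alpha}N'=H'_{\beta\alpha}N$. Thus $H_{\beta\alpha}$ divides $H'_{\beta\alpha}H_{\beta\gamma}H_{\gamma\alpha}$, and so it divides $H'_{\beta\alpha}$. The phase $\chi$ is then constant, and $N'=N$ after a rephasing.

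The matrix $M$ has rank two at every point $q$ of $C$, since otherwise $\adj M$ and the gradient of $\det M$ would vanish there. Its kernel defines a holomorphic map $\psi:C\to\mathbb{CP}^2$. Since $M(q)^\dagger=M(\bar q)$, where the bar denotes complex conjugation, $\adj M$ is locally a nonvanishing multiple of $\psi(q)\psi(\bar q)^\dagger$. For a unit vector $u$, let $\Gamma_u$ be the divisor of zeros of $u^\dagger\psi$. The conic $u^\dagger(\adj M)v$ cuts on $C$ the divisor $\Gamma_u+\bar\Gamma_v$. For $v=u$ this conic is monic in $\lambda$ and cuts six points, so $\Gamma_u$ has degree three. All the divisors $\Gamma_u+\bar\Gamma_u$, for both $H$ and $H'$, are cut by conics and are therefore linearly equivalent, which we denote by $\sim$.

The equality $N'=N$ reads $\Gamma'_\beta+\bar\Gamma'_\alpha=\Gamma_\beta+\bar\Gamma_\alpha$. So $\Gamma'_\beta$ consists of three of these six points, and is one of
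\[
\Gamma_\beta\;,\qquad\bar\Gamma_\alpha\;,\qquad\Gamma_\beta-q+\bar r\;,\qquad\bar\Gamma_\alpha-\bar r+q\;,\qquad\text{with }q\in\Gamma_\beta\,,\ r\in\Gamma_\alpha\;.
\]
The exchange maps $(\Gamma'_\beta,\Gamma'_\alpha)$ to $(\bar\Gamma'_\alpha,\bar\Gamma'_\beta)$, and so reduces the second case to the first.

In the first case $\Gamma'_\beta=\Gamma_\beta$ and $\Gamma'_\alpha=\Gamma_\alpha$. The conics $(\adj M')_{\beta\beta}$ and $(\adj M)_{\beta\beta}$ cut the same divisor, so they are proportional on $C$. Being monic and of degree less than three, they are equal. The same holds for the $\alpha\alpha$ entries. Their coefficients, together with the trace, fix the diagonal of $H$ and the moduli $|H_{\gamma\alpha}|$ and $|H_{\beta\gamma}|$, while $N$ fixes $|H_{\beta\alpha}|$ and $T$. The last step in the proof of Result~2 then shows that $H'$ is equivalent to $H$.

In the last two cases, the equivalence $\Gamma'_\beta+\bar\Gamma'_\beta\sim\Gamma_\beta+\bar\Gamma_\beta\sim\Gamma_\alpha+\bar\Gamma_\alpha$ requires
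\begin{equation}\label{eq:exc}
q+\bar q\sim r+\bar r\qquad\text{for some }q\in\Gamma_\beta\,,\ r\in\Gamma_\alpha\;.
\end{equation}
It remains to show that this closed condition has measure zero. The measure on $(A,B)$ is invariant under unitary conjugation. By Fubini's theorem it is enough to fix $H$ and vary the orthonormal pair of vectors $\alpha,\beta$. Almost every ray $\beta$ lies off the curve $\psi(C)$, and we fix such a $\beta$. Since $C$ has real points, we can write $C=\mathbb C/\Lambda$ with a coordinate $w$ on which conjugation acts as $w\to w^*$. By Abel's theorem, \eq{exc} means $2\,\mathrm{Re}\,w(r)\equiv2\,\mathrm{Re}\,w(q)$ modulo $\Lambda$. As $q$ takes at most three values, this confines $r$ to a finite union $Z$ of real curves. For each $r\in Z$ the vector $\psi(r)$ is not parallel to $\beta$. Exactly one ray $\alpha$ is then orthogonal to both, and it depends smoothly on $r$. The rays $\alpha$ satisfying \eq{exc} are thus the image of the one dimensional set $Z$ in the two-sphere of rays orthogonal to $\beta$. They have measure zero, which completes the proof.

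\end{document}
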